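\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cP}{\mathcal P}
\newcommand{\F}{\mathsf F}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Sharp Partition-Norm Concentration for Sample Moment Tensors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the size of the deviation of a sample moment tensor in every partition norm. These norms include the Frobenius norm, the operator norm, and the spectral norms of all matrix flattenings. Our moment bound is dimension-free and has no logarithmic factor. It is optimal among sub-Gaussian vectors with any prescribed covariance, and its Gaussian version is two-sided. The one-block case is a recent theorem of Chen and Sanz-Alonso. We also find the optimal bound for log-concave vectors. A second theorem treats sums of independent simple tensors with heavy tails, and controls sample moment tensors of order $p$ under only $2p+\varepsilon$ moments. Both theorems rest on a decomposition of the sample marginals, which we obtain from greedy approximation and sample compression.
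\end{abstract}

\section{Introduction}

Let $X\in\R^d$ be a centered random vector with covariance $\Sigma\ne0$, and fix an integer $p\ge2$. From i.i.d.\ copies $X_1,\dots,X_N$ of $X$, form the error tensor
\[
\Delta_N:=\frac1N\sum_{i=1}^NX_i^{\otimes p}-\E X^{\otimes p}.
\]
Each partition $\cP=\{I_1,\dots,I_m\}$ of $\{1,\dots,p\}$, with block sizes $p_j:=|I_j|$, defines a norm
\[
\|A\|_{\cP}:=\sup\big\{\ip{A}{A_1\otimes\cdots\otimes A_m}:\ A_j\in(\R^d)^{\otimes I_j},\ \|A_j\|_\F\le1\big\}.
\]
These are the norms that govern the moments of Gaussian chaoses \cite{Lat}. One block gives the Frobenius norm, two blocks give the spectral norm of a flattening, and $p$ blocks give the operator norm. For sub-Gaussian data, the size of $\Delta_N$ is known at the two ends of this family. Chen and Sanz-Alonso \cite{CS} settled the Frobenius norm, and Al-Ghattas, Chen and Sanz-Alonso \cite{ACS} settled the operator norm.

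Theorem~\ref{thm:1} settles every partition, for all sample sizes and all moments. It covers sub-Gaussian, Gaussian and log-concave data, and is optimal in each class for every $\Sigma$. The parity effect of \cite{CS} turns out to depend on the blocks rather than on $p$: the Gaussian and sub-Gaussian rates can differ only when every block has even size.

The obstacle is that $\|\Delta_N\|_\cP$ is the operator norm of a sum of simple tensors whose factors $X^{\otimes p_j}$ are not sub-Gaussian, and in general not even sub-exponential. For $m\ge2$ the norm is also not Hilbertian. We therefore use a method that needs only finitely many moments of each factor. It gives our second result, Theorem~\ref{thm:2}, which extends the optimal rate for heavy-tailed sample covariance matrices \cite{Tik} to tensors of any order.

\paragraph{Notation}
The norm of a Euclidean space is $|\cdot|$; for tensors we also write $\|\cdot\|_\F$. On a tensor product $H_1\otimes\cdots\otimes H_m$ of Euclidean spaces, the operator norm is $\|A\|:=\sup_{|a_j|\le1}\ip{A}{a_1\otimes\cdots\otimes a_m}$. The symbols $\lesssim$ and $\asymp$ hide constants that depend only on their subscripts. Inside proofs we drop the subscripts. We write $q\wedge N:=\min\{q,N\}$ and $\ell_k:=\log(eN/k)$ for $1\le k\le N$.

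\section{Main results}

\subsection{Concentration of sample moment tensors}

As in \cite{CS}, $X$ is sub-Gaussian with constant $K$ if $\|\ip Xv\|_{\psi_2}\le K\|\ip Xv\|_{L_2}$ for all $v$, where $\|\xi\|_{\psi_2}:=\inf\{t>0:\E e^{\xi^2/t^2}\le2\}$. Necessarily $K\ge1$. Define
\begin{equation}\label{eq:scales}
\rho_n:=\|\Sigma\|_\F^{\lfloor n/2\rfloor}\|\Sigma\|^{n/2-\lfloor n/2\rfloor},\qquad
\rho_\cP:=\prod_{j=1}^m\rho_{p_j},\qquad
\tau_\cP:=\max_{j\le m}\ \tr(\Sigma)^{p_j/2}\prod_{l\ne j}\rho_{p_l},
\end{equation}
and
\[
\rho_{\cP,G}:=\begin{cases}\rho_\cP,&\text{some $p_j$ is odd},\\ \rho_\cP\,\|\Sigma\|/\|\Sigma\|_\F,&\text{every $p_j$ is even}.\end{cases}
\]

\begin{theorem}[Concentration in partition norms]\label{thm:1}
Let $\cP$ be any partition of $\{1,\dots,p\}$, and let $N\ge1$ and $q\ge1$.
\begin{enumerate}
\item[(a)] If $X$ is sub-Gaussian with constant $K$, then
\[
\big(\E\|\Delta_N\|_\cP^q\big)^{1/q}\lesssim_pK^p\bigg(\frac{\tau_\cP}{\sqrt N}+\rho_\cP\sqrt{\frac{q\wedge N}N}+\frac{(\tr(\Sigma)+q\|\Sigma\|)^{p/2}}N\bigg).
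\]
\item[(b)] If $X$ is Gaussian, then
\[
\big(\E\|\Delta_N\|_\cP^q\big)^{1/q}\asymp_p\frac{\tau_\cP}{\sqrt N}+\rho_{\cP,G}\sqrt{\frac qN}+\frac{(\tr(\Sigma)+q\|\Sigma\|)^{p/2}}N.
\]
\item[(c)] If $X$ is log-concave, then
\[
\big(\E\|\Delta_N\|_\cP^q\big)^{1/q}\lesssim_p\frac{\tau_\cP}{\sqrt N}+\rho_{\cP,G}\sqrt{\frac qN}+\frac{(\tr(\Sigma)+q^2\|\Sigma\|)^{p/2}}N.
\]
\end{enumerate}
\end{theorem}

\begin{remark}\leavevmode
\begin{enumerate}
\item For $m=1$ we have $\tau_\cP=\tr(\Sigma)^{p/2}$, and (a) and (b) become \cite[Theorem 2.1]{CS}. For $m=p$ they give the operator-norm rate of \cite{ACS}.
\item For every $\Sigma$, the bounds (a), with $K\asymp1$, and (c) are attained in their classes; see Example~\ref{ex:1}.
\item For a standard Gaussian vector and $p=4$, we get $\E\|\Delta_N\|_\cP\asymp d^{\gamma}/\sqrt N+d^2/N$. The exponent is $\gamma=2,\frac32,\frac32,1,\frac12$ for the block sizes $(4)$, $(3,1)$, $(2,2)$, $(2,1,1)$, $(1,1,1,1)$ respectively.
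\item By Markov's inequality, each right-hand side with $q=u\ge1$ bounds $\|\Delta_N\|_\cP$, up to a constant, with probability at least $1-e^{-u}$.
\end{enumerate}
\end{remark}

\paragraph{Related work}
\emph{The case $p=2$.} There are two partitions. For sub-Gaussian and Gaussian data they were treated by Koltchinskii and Lounici \cite{KL} and in \cite{CS}; we quote those upper bounds. The optimal operator-norm rate for isotropic log-concave data goes back to the work of Adamczak, Litvak, Pajor and Tomczak-Jaegermann \cite{ALPT}. Tikhomirov \cite{Tik} obtained the rate $\sqrt{d/N}+\max_i|X_i|^2/N$ for isotropic vectors with $4+\varepsilon$ moments. Effective-rank versions of his estimates are in \cite{AZ,JMSW}.

\emph{The case $p>2$.} Earlier operator-norm bounds under weak assumptions either lose a logarithm \cite{GR}, or assume $4p$ moments and $|X|\lesssim\sqrt d$ and identify the sample size needed for fixed accuracy \cite{Ver}. Dimension-free bounds for large $N$ are in \cite{Zh}. The sharp results of \cite{ACS,AV,CS2} require sub-Gaussian factors, except that \cite{CS2} also covers isotropic unconditional log-concave ones. Oliveira, Rico and Thompson \cite{ORT} work under finite moments, but with a trimmed estimator in place of the sample moment tensor.

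For two blocks, matrix concentration inequalities apply at a logarithmic cost. For two equal blocks one can also use \cite{JMSW}, provided that the marginals of $X^{\otimes p/2}$ have equivalent moments, as they do for Gaussian data. We know of no earlier sharp bound for general partitions with $1<m<p$, even in the Gaussian case.

Two recent preprints supply our estimates for a single observation. In the sub-Gaussian case we use the polynomial moment bound \cite[Theorem 2.3]{CS}. In the log-concave case, and only there, we use the solution of the Kannan--Lov\'asz--Simonovits conjecture as presented by Bizeul, Klartag and Lehec \cite{BKL}; see also \cite{BK}. Their cumulant estimate quickly gives the optimal bound on $\|\E X^{\otimes n}\|_\F$ for log-concave $X$ (Lemma~\ref{lem:lc}), which was asked for in \cite[Remark 2.7]{CS}.

\paragraph{Proof idea of Theorem~\ref{thm:1}}
We view $X^{\otimes p}$ as the simple tensor with factors $X^{\otimes p_1},\dots,X^{\otimes p_m}$ and apply the two propositions of the next subsection. They reduce the problem to summing explicit functions of $\ell_k+q/k$ over $k$. The resulting estimate contains the true variance of the scalar projections, so one argument yields both $\rho_\cP$ and $\rho_{\cP,G}$.

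\subsection{Simple tensors under finite moments}\label{sub:2}

Let $Y=(Y^{(1)},\dots,Y^{(m)})$, where $Y^{(j)}$ is a random vector in a Euclidean space $H_j$. The components may be dependent and need not be centered. Put $Z:=Y^{(1)}\otimes\cdots\otimes Y^{(m)}$, and let $(Y_i,Z_i)$, $i\le N$, be i.i.d.\ copies of $(Y,Z)$.

\begin{theorem}[Simple tensors under finite moments]\label{thm:2}
Let $s_1,\dots,s_m\in(2,\infty)$ satisfy $\sum_j1/s_j<1/2$. Suppose that
\[
\sigma_j:=\sup_{|a|\le1}\|\ip a{Y^{(j)}}\|_{L_{s_j}}\qquad\text{and}\qquad\mu_j:=\big\||Y^{(j)}|\big\|_{L_{s_j}}
\]
are finite. Then
\[
\E\bigg\|\frac1N\sum_{i=1}^NZ_i-\E Z\bigg\|\lesssim_{s_1,\dots,s_m}\frac1{\sqrt N}\max_{j\le m}\mu_j\prod_{l\ne j}\sigma_l+\frac1N\,\E\max_{i\le N}\|Z_i\|.
\]
\end{theorem}

For moment tensors, set $\bar\rho_1:=\|\Sigma\|^{1/2}$ and $\bar\rho_n:=\|\Sigma\|_\F^{n/2}$ for $n\ge2$. Define $\bar\rho_\cP$ and $\bar\tau_\cP$ by \eqref{eq:scales} with $\bar\rho_n$ in place of $\rho_n$.

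\begin{corollary}\label{cor}
Let $s>2p$, and assume only that $\|\ip Xv\|_{L_s}\le K\|\ip Xv\|_{L_2}$ for all $v$. Then, for every partition $\cP$ and every $N$,
\[
\E\|\Delta_N\|_\cP\lesssim_{p,s}K^p\frac{\bar\tau_\cP}{\sqrt N}+\frac1N\,\E\max_{i\le N}|X_i|^p.
\]
\end{corollary}

\begin{remark}\leavevmode
\begin{enumerate}
\item If no block has odd size at least three, then $\bar\tau_\cP=\tau_\cP$. For these norms, which include the operator norm, the Gaussian leading term persists under $2p+\varepsilon$ moments. In general $\bar\tau_\cP$ cannot be replaced by $\tau_\cP$, even for sub-exponential vectors (Example~\ref{ex:2}).
\item The maximum is necessary for every distribution. Indeed, symmetrization and L\'evy's inequality give $\E\max_i\|Z_i\|\le\|\E Z\|+4\E\|\sum_i(Z_i-\E Z)\|$.
\item The corollary fails for $2\le s<2p$, already when $d=1$. There are bounded centered variables with $\|X\|_{L_2}=1$, $\|X\|_{L_s}\le2$ and $\Var(X^p)$ arbitrarily large, and the central limit theorem applies to them. We do not settle the endpoint $s=2p$.
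\end{enumerate}
\end{remark}

\paragraph{Proof idea of Theorem~\ref{thm:2}}
The main step splits each vector of sample marginals into two parts. One part is no larger than the order statistics of a \emph{single} marginal. The other, after division by the lengths of the observations, has bounded $\ell_2$ norm.

\begin{proposition}[Decomposition of sample marginals]\label{prop:dec}
Let $U_1,\dots,U_N$ be i.i.d.\ random vectors in a Euclidean space. Suppose that $h\ge0$ satisfies $\PP(|\ip a{U_1}|>h(w))\le e^{-w}$ for all $|a|\le1$ and $w\ge1$. Fix $u\ge1$ and an integer $L\ge3$, and put
\[
w_k:=\frac{(L+1)\ell_k+3L+Lu/k}{L-2}.
\]
With probability at least $1-e^{-u}$, the following holds. For every $|a|\le1$ there are a permutation $\pi$ of $\{1,\dots,N\}$ and numbers $\alpha_i\ge0$ such that
\[
|\ip a{U_i}|\le h(w_{\pi(i)})+\alpha_i|U_i|\quad(i\le N),\qquad\sum_{i=1}^N\alpha_i^2\le L.
\]
\end{proposition}

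Splittings of this kind have a long history in covariance estimation, where they are proved by chaining, nets or graph coloring \cite{ALPT,MP,Tik}. Our proof combines two classical devices: the orthogonal greedy algorithm \cite{DT} and sample compression \cite{FW}.

The second ingredient turns such a splitting into a deviation bound. For $a=(a_1,\dots,a_m)$ put $F_a:=\prod_j\ip{a_j}{Y^{(j)}}$, and let $F_{a,i}$ be the same product for $Y_i$. Let $\mathbb B$ be the product of the unit balls of the $H_j$, and set $y_{ij}:=|Y_i^{(j)}|$. Given $\beta>0$, write $\theta:=a+\beta^{-1/2}g$, where $g$ is an independent standard Gaussian vector in $H_1\oplus\cdots\oplus H_m$. Conditioning on $Y$ shows that
\begin{equation}\label{eq:pert}
\|\ip{\theta_j-a_j}{Y^{(j)}}\|_{L_t}\le\sqrt{t/\beta}\,\big\||Y^{(j)}|\big\|_{L_t},\qquad t\ge2.
\end{equation}

\begin{proposition}[Smoothing estimate]\label{prop:sm}
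Let $\beta\ge u\ge1$, $T>0$, $L\ge1$ and $\kappa\in\{2,4\}$. Suppose that
\[
V^2:=\sup_{a\in\mathbb B}\E_g\Var_Y(F_\theta)\qquad\text{and}\qquad W^\kappa:=\sup_{a\in\mathbb B}\E_g\E_Y|F_\theta|^\kappa
\]
are finite. With probability at least $1-e^{-u}$, the following holds. Let $a\in\mathbb B$ and $b_{ij},\alpha_{ij}\ge0$ satisfy $|\ip{a_j}{Y_i^{(j)}}|\le b_{ij}+\alpha_{ij}y_{ij}$ and $\sum_i\alpha_{ij}^2\le L$ for all indices. Put
\[
c_{ij}:=\min\big\{b_{ij},|\ip{a_j}{Y_i^{(j)}}|\big\}+\beta^{-1/2}y_{ij},\qquad\Pi_i:=\prod_jc_{ij}.
\]
Then
\begin{equation}\label{eq:sm}
\sum_{i=1}^N(F_{a,i}-\E F_a)\lesssim_{m,L}V\sqrt{N\beta}+T\beta+\frac{NW^\kappa}{T^{\kappa-1}}+\mathcal R_0+\sum_{j=1}^m\mathcal R_j^{1/2}+\max_{i\le N}\|Z_i\|,
\end{equation}
where
\[
\mathcal R_0:=\sum_{i=1}^N\min\Big\{\Pi_i,\frac{\Pi_i^\kappa}{T^{\kappa-1}}\Big\},\qquad\mathcal R_j:=\sum_{i=1}^Ny_{ij}^2\prod_{l\ne j}c_{il}^2.
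\]
\end{proposition}

The first two terms come from a PAC-Bayesian bound for the process truncated at level $T$. That step follows \cite{CG,Zh}, and truncated products are treated in this way in \cite{ORT}. The remaining terms pay for removing the truncation, and Proposition~\ref{prop:dec} is what controls them.

\section{Concentration of sample moment tensors}\label{sec:3}

By scaling, assume $\|\Sigma\|=1$. Write $r:=\tr(\Sigma)$ and $f:=\|\Sigma\|_\F$, so that $1\le f\le\sqrt r$ and $\rho_n=f^{\lfloor n/2\rfloor}$. Abbreviate $\rho_\cP,\rho_{\cP,G},\tau_\cP$ to $\rho,\rho_G,\tau$. Then
\begin{equation}\label{eq:D}
1\le\rho\le r^{\lfloor p/2\rfloor/2},\qquad D:=\frac\tau\rho=\max_j\frac{r^{p_j/2}}{\rho_{p_j}}\ge\sqrt r.
\end{equation}
Let $S:=N\Delta_N$. We use the notation of Subsection~\ref{sub:2} with $Y^{(j)}=X^{\otimes p_j}$, so that $\|S\|_\cP=\sup_{a\in\mathbb B}\sum_i(F_{a,i}-\E F_a)$.

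\subsection{Proof of Theorem~\ref{thm:1}}

For the upper bounds we treat two cases together.
\begin{itemize}
\item \emph{Case $\nu=1$.} The vector is sub-Gaussian. We replace $X$ by $X/K$, and keep the original values of $r$ and $f$.
\item \emph{Case $\nu=2$.} The vector is log-concave.
\end{itemize}
Put $\Psi_n(x):=(f+x)^{\lfloor n/2\rfloor}x^{n/2-\lfloor n/2\rfloor}$. This function is nondecreasing, and
\begin{equation}\label{eq:Psi}
\max\{\rho_n,x^{n/2}\}\le\Psi_n(x)\lesssim_n\rho_nx^{n/2},\qquad x\ge1.
\end{equation}
The next lemma is proved in Section~\ref{sec:aux}.

\begin{lemma}[Moments of one observation]\label{lem:one}
In both cases, for all $w\ge1$ and $n\ge1$,
\[
\big\||X|\big\|_{L_w}\lesssim(r+w^\nu)^{1/2},\qquad\sup_{\|A\|_\F\le1}\|\ip A{X^{\otimes n}}\|_{L_w}\lesssim_n\Psi_n(w^\nu).
\]
\end{lemma}

Set $v:=\sup_{a\in\mathbb B}\Var(F_a)^{1/2}$. The lemma and H\"older's inequality give
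\begin{equation}\label{eq:v}
v\lesssim\rho,\qquad\|\E X^{\otimes p}\|_\cP\lesssim\rho.
\end{equation}
In case $\nu=1$ we also use the covariance bound of \cite[Theorem 9]{KL}:
\begin{equation}\label{eq:KL}
\Big(\E\Big\|\sum_{i=1}^N(X_i^{\otimes2}-\E X^{\otimes2})\Big\|^q\Big)^{1/q}\lesssim\sqrt{N(r+q)}+r+q,\qquad q\ge1.
\end{equation}
The constant here is universal. To see this, add independent $\mathcal N(0,\Sigma)$ vectors to the rescaled observations. The new vectors have a universal sub-Gaussian constant and covariance $(1+K^{-2})\Sigma$, and conditional Jensen's inequality removes the added noise.

The following two estimates are proved in Subsections~\ref{sub:up} and~\ref{sub:low}.

\begin{proposition}[Upper estimate]\label{prop:up}
If $\nu p\ge3$, then for all $q\ge1$,
\[
(\E\|S\|_\cP^q)^{1/q}\lesssim_p\tau\sqrt N+v\sqrt{Nq}+(r+q^\nu)^{p/2}.
\]
\end{proposition}

\begin{proposition}[Gaussian lower estimate]\label{prop:low}
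If $X\sim\mathcal N(0,\Sigma)$, then for all $q\ge1$,
\[
(\E\|S\|_\cP^q)^{1/q}\gtrsim_p\tau\sqrt N+\rho_G\sqrt{N(q\wedge N)}+(r+q)^{p/2}.
\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:1}]
If $p\ge3$ and $q>N$, then \eqref{eq:D} gives
\[
\rho_G\sqrt{Nq}\le\rho\sqrt{Nq}\le\rho q\le(r+q)^{\lfloor p/2\rfloor/2+1}\le(r+q)^{p/2}.
\]
If $p=2$ and $q>N$, then $\rho_G\sqrt{Nq}=\sqrt{Nq}\le q$. So $q$ and $q\wedge N$ are interchangeable in the middle term of (b), and also in that of (a) when $p\ge3$. In particular, Proposition~\ref{prop:low} gives the lower bound in (b).

For $p=2$, the upper bounds in (a) and (b) are \cite[Theorem 2.1]{CS} when $m=1$, and \eqref{eq:KL} when $m=2$. For $p\ge3$, part (a) follows from Proposition~\ref{prop:up} and \eqref{eq:v}.

The other upper bounds follow from Proposition~\ref{prop:up} once we show that $v\lesssim\rho_G$ for Gaussian and log-concave $X$. If some block is odd, this is \eqref{eq:v}. Otherwise, write $F_a=\ip A{X^{\otimes p}}$ with $A$ symmetric and $\|A\|_\F\le1$. Let $A(e_i)$ be the contraction of $A$ with the $i$th basis vector. The Poincar\'e inequality (the Gaussian one, or \eqref{eq:KLS} below) and Lemma~\ref{lem:one} give
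\[
\Var(F_a)\lesssim\sum_{i=1}^d\E\ip{A(e_i)}{X^{\otimes(p-1)}}^2\lesssim\rho_{p-1}^2\sum_{i=1}^d\|A(e_i)\|_\F^2\le f^{p-2}=\rho_G^2.\qedhere
\]
\end{proof}

\subsection{Upper estimate}\label{sub:up}

\begin{proof}[Proof of Proposition~\ref{prop:up}]
Fix $u\ge1$ and put $R:=r+u^\nu$. By integration of tails, it suffices to show that
\begin{equation}\label{eq:goal}
\|S\|_\cP\lesssim\tau\sqrt N+v\sqrt{Nu}+R^{p/2}
\end{equation}
with probability at least $1-(m+3)e^{-u}$. We apply Proposition~\ref{prop:sm} with $L=3$ and
\[
\beta:=D^2+u,\qquad\kappa:=\begin{cases}2,&u\le D^2,\\4,&u>D^2,\end{cases}\qquad T:=\rho\,(N/\beta)^{1/\kappa}.
\]

\medskip\noindent\textbf{Step 1: The deterministic terms.}
By Lemma~\ref{lem:one} and \eqref{eq:pert},
\[
\|\ip{a_j}{Y^{(j)}}\|_{L_{4m}}\lesssim\rho_{p_j},\qquad\|\ip{\theta_j-a_j}{Y^{(j)}}\|_{L_{4m}}\lesssim\rho_{p_j}D/\sqrt\beta\le\rho_{p_j}.
\]
H\"older's inequality gives $W\lesssim\rho$. Replacing one factor at a time, it also gives $\|F_\theta-F_a\|_{L_2}\lesssim\tau/\sqrt\beta$. Hence $V\lesssim v+\tau/\sqrt\beta$, and by \eqref{eq:v},
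\[
V\sqrt{N\beta}\lesssim\tau\sqrt N+v\sqrt{Nu}.
\]
Next, we claim that
\begin{equation}\label{eq:T}
T\beta=\frac{N\rho^\kappa}{T^{\kappa-1}}=\rho N^{1/\kappa}\beta^{1-1/\kappa}\lesssim\tau\sqrt N+R^{p/2}.
\end{equation}
For $\kappa=2$ this holds because $\beta\le2D^2$. For $\kappa=4$ we have $\beta\le2u$, and $\rho N^{1/4}u^{3/4}\le\rho D\sqrt N+\rho u^{3/2}/D$. By \eqref{eq:D}, the last term is at most $R^{(\lfloor p/2\rfloor-1+3/\nu)/2}$. This is at most $R^{p/2}$, since $3/\nu-1\le\lceil p/2\rceil$ when $\nu p\ge3$.

\medskip\noindent\textbf{Step 2: The good event.}
Put $x_k:=(\ell_k+u/k)^\nu$, which decreases in $k$. By Lemma~\ref{lem:one} and Markov's inequality, Proposition~\ref{prop:dec} applies to each $Y^{(j)}$ with $h(w)=C\Psi_{p_j}(w^\nu)$. Outside an event of probability $me^{-u}$, every $a\in\mathbb B$ therefore has arrays as in Proposition~\ref{prop:sm}, with $b_{ij}\lesssim\Psi_{p_j}(x_{\pi_j(i)})$ for some permutations $\pi_1,\dots,\pi_m$.

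The $k$th largest of the $|X_i|$ exceeds $C(r+w^\nu)^{1/2}$ with probability at most $\binom Nke^{-kw}$. Take $w=\ell_k+1+u/k$ and sum over $k$. Outside an event of probability $e^{-u}$, we get $|X_i|^2\lesssim r+x_{\pi_0(i)}$ for a permutation $\pi_0$. If $\nu=1$, we use \eqref{eq:KL} and discard one more event of probability $e^{-u}$ to ensure that
\begin{equation}\label{eq:KL2}
\sup_{|b|\le1}\sum_{i=1}^N\ip b{X_i}^2\lesssim N+R.
\end{equation}

Work on the remaining event, intersected with that of Proposition~\ref{prop:sm}. Fix $a\in\mathbb B$ and set $k(i):=\min_{0\le j\le m}\pi_j(i)$. The map $i\mapsto k(i)$ takes each value at most $m+1$ times. Since $r^{p_j/2}/\sqrt\beta\le\rho_{p_j}$, inequality \eqref{eq:Psi} yields
\begin{equation}\label{eq:yc}
y_{ij}^2\lesssim r^{p_j}+x_{k(i)}^{p_j},\qquad c_{ij}\lesssim\Psi_{p_j}(x_{k(i)}).
\end{equation}
Also $\max_i\|Z_i\|\lesssim(r+x_1)^{p/2}\lesssim R^{p/2}+\ell_1^p\lesssim R^{p/2}+\tau\sqrt N$.

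Call $i$ \emph{regular} if $u/k(i)\le\ell_{k(i)}$, and \emph{exceptional} otherwise. For regular $i$ we have $x_{k(i)}\le4\ell_{k(i)}^2$. Moreover, $\sum_k\ell_k^c\lesssim_cN$ for each $c>0$. By \eqref{eq:Psi} and \eqref{eq:yc}, the regular indices contribute $\lesssim N\tau^2$ to each $\mathcal R_j$ with $j\ge1$. They contribute $\lesssim N\rho^\kappa/T^{\kappa-1}$ to $\mathcal R_0$, which is covered by \eqref{eq:T}.

For exceptional $i$ we have $k(i)<u$ and $x_{k(i)}\le4z_{k(i)}$, where $z_k:=(u/k)^\nu$. Below we use $r\le R$, $f\le R^{1/2}$, and
\begin{equation}\label{eq:z}
\sum_{k\le u}z_k^\gamma\lesssim_\gamma R^\gamma\qquad\text{if }\nu\gamma>1.
\end{equation}

\medskip\noindent\textbf{Step 3: Exceptional indices in $\mathcal R_0$.}
Let $t:=\sum_j\lfloor p_j/2\rfloor$ and $\gamma:=p/2-t$. With $k=k(i)$,
\[
\Pi_i\lesssim(f+z_k)^tz_k^\gamma\lesssim z_k^{p/2}+f^tz_k^\gamma.
\]
By \eqref{eq:z}, the first term sums to $\lesssim R^{p/2}$, and so does the second if $t=0$. If $t\ge1$ and $\gamma\ge1/2$, then
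\[
f^t\sum_{k\le u}z_k^\gamma\le R^{t/2+\gamma}\sum_{k\le u}k^{-1/2}\le2R^{t/2+\gamma+1/2}\le2R^{p/2}.
\]
If $\gamma=0$, the integer $\nu t=\nu p/2$ is at least $2$, so $f^tu\le R^{t/2+1/\nu}\le R^{p/2}$. Thus the exceptional indices contribute $\lesssim R^{p/2}$ to $\mathcal R_0$.

\medskip\noindent\textbf{Step 4: Exceptional indices in $\mathcal R_j$.}
We show that they contribute $\lesssim N\tau^2+R^p$.

Suppose first that $\nu=1$ and $p_j=p-1$, so that the only other block $I_l$ is a singleton. By \eqref{eq:yc}, $y_{ij}^2c_{il}^2\lesssim r^{p-1}c_{il}^2+z_{k(i)}^p$. For exceptional $i$ we have $|X_i|^2\lesssim r+u\le\beta$, so $c_{il}^2\lesssim\ip{a_l}{X_i}^2+1$. By \eqref{eq:KL2} and \eqref{eq:z}, the contribution is $\lesssim r^{p-1}(N+R)+R^p\lesssim N\tau^2+R^p$.

In all other cases, let $t':=\sum_{l\ne j}\lfloor p_l/2\rfloor$. With $k=k(i)$, the $i$th summand is at most a constant times
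\[
\big(r^{p_j}+z_k^{p_j}\big)\big(z_k^{p-p_j}+f^{2t'}z_k^{p-p_j-2t'}\big).
\]
This is a sum of four monomials $r^{n_1}f^{n_2}z_k^\gamma$, with $n_1\in\{0,p_j\}$, $n_2\in\{0,2t'\}$, and $\gamma=p-n_1-n_2$ a nonnegative integer.
\begin{itemize}
\item If $\nu\gamma>1$, the monomial sums to $\lesssim R^p$ by \eqref{eq:z}.
\item If $\gamma=0$, it equals $r^{p_j}\prod_{l\ne j}\rho_{p_l}^2\le\tau^2$, and there are at most $N$ indices.
\item If $\nu=\gamma=1$, then $n_2\ge2$, because $n_2=0$ would force $p_j=p-1$. Since $\sum_{k\le u}z_k\le u^2$, the sum over $k$ is at most $R^{n_1+n_2/2+2}\le R^p$.
\end{itemize}
Inserting Steps 1--4 into \eqref{eq:sm} and taking the supremum over $a$ proves \eqref{eq:goal}.
\end{proof}

\subsection{Gaussian lower estimate}\label{sub:low}

We use two standard facts. First, the $L_1$ and $L_2$ norms of a Hilbert-valued Gaussian polynomial are equivalent, with constants depending only on its degree; this follows from hypercontractivity \cite[Theorem 5.10]{Jan}. Second, let $\varepsilon_i$ be independent random signs. Symmetrization and Jensen's inequality give, for any law of $X$ and any $a\in\mathbb B$,
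\begin{equation}\label{eq:rad}
(\E\|S\|_\cP^q)^{1/q}\ge\tfrac12\,\E|F_a-\E F_a|\,\Big\|\sum_{i=1}^N\varepsilon_i\Big\|_{L_q}\gtrsim\sqrt{N(q\wedge N)}\;\E|F_a-\E F_a|.
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:low}]
In an eigenbasis, $X=(\lambda_i^{1/2}\xi_i)_{i\le d}$, with $\lambda_1=1$ and independent standard Gaussians $\xi_i$. Put $B:=\Sigma/f$ and $Q:=\ip X{BX}=f^{-1}\sum_i\lambda_i^2\xi_i^2$, so that $\|B\|_\F=1$ and $\E Q=f$. Let $A_l$ be $B^{\otimes\lfloor p_l/2\rfloor}$, with an extra factor $e_1$ if $p_l$ is odd.

\medskip\noindent\textbf{Step 1: The first term.}
Let $j$ attain the maximum defining $\tau$, and set
\[
U:=\Big(\prod_{l\ne j}\ip{A_l}{X^{\otimes p_l}}\Big)X^{\otimes p_j}.
\]
Contracting $S$ with the $A_l$, $l\ne j$, gives $\|S\|_\cP\ge\|\sum_i(U_i-\E U)\|_\F$. Equivalence of moments then yields
\begin{equation}\label{eq:U}
(\E\|S\|_\cP)^2\gtrsim N\big(\E\|U\|_\F^2-\|\E U\|_\F^2\big)\ge N\big(\E\|U\|_\F^2-\|\E X^{\otimes p}\|_\cP^2\big).
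\end{equation}
The variable $\|U\|_\F^2$ is a product of copies of $Q$, $\xi_1^2$ and $|X|^2$. These are nonnegative nondecreasing functions of the independent variables $\xi_i^2$, so Harris' inequality gives $\E\|U\|_\F^2\ge\tau^2$. By \eqref{eq:D} and \eqref{eq:v}, $\|\E X^{\otimes p}\|_\cP^2\le C\tau^2/r$. Thus $\E\|S\|_\cP\gtrsim\tau\sqrt N$ if $r\ge2C$. If $r<2C$, then $\tau\lesssim1$, and testing against $e_1^{\otimes p}$ gives the same conclusion.

\medskip\noindent\textbf{Step 2: The second term.}
Take $a=(A_1,\dots,A_m)$. If all blocks are even, replace one factor $B$ by $e_1\otimes e_1$. In either case $F_a=\xi_1^nQ^t$, with $n\ge1$ and $f^t=\rho_G$. Let $\mathrm{He}_n$ be the monic Hermite polynomial of degree $n$. The polynomial $\partial_{\xi_1}^nF_a-n!\,Q^t$ has nonnegative coefficients, and hence nonnegative mean. Gaussian integration by parts gives
\[
\E\,F_a\,\mathrm{He}_n(\xi_1)=\E\,\partial_{\xi_1}^nF_a\ge n!\,\E Q^t\ge n!\,\rho_G.
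\]
Since $\mathrm{He}_n(\xi_1)$ is centered with variance $n!$, we get $\Var(F_a)\ge\rho_G^2$. Equivalence of moments and \eqref{eq:rad} give the second term.

\medskip\noindent\textbf{Step 3: The third term.}
Conditioning on $X_1$ and using Jensen's inequality,
\[
(\E\|S\|_\cP^q)^{1/q}\ge\big\||X|\big\|_{L_{pq}}^p-\|\E X^{\otimes p}\|_\cP\ge c(r+q)^{p/2}-C\rho.
\]
By Step 1, $\rho\le\tau\sqrt N\lesssim\E\|S\|_\cP$, so the subtracted term can be absorbed into the left-hand side.
\end{proof}

\subsection{Sharpness and the parity of the blocks}

\begin{example}[Sub-Gaussian and log-concave vectors]\label{ex:1}
We use a random radius, as in \cite[Example 3.6]{CS}. Let $X:=\eta G$, where $G\sim\mathcal N(0,\Sigma)$ and $\eta$ is independent and uniform on $\{0,\sqrt2\}$. Then $X$ has covariance $\Sigma$ and $K\le3$. Averaging $S$ over the radii gives $2^{p/2-1}$ times the corresponding Gaussian sum. By Jensen's inequality, the bound of Proposition~\ref{prop:low} therefore holds for $X$. This matches Theorem~\ref{thm:1}(a) if some block is odd.

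If all blocks are even, the choice $a_l=B^{\otimes p_l/2}$ gives $F_a=\eta^p\ip G{BG}^{p/2}$. This variable vanishes with probability $1/2$, so $\E|F_a-\E F_a|\ge\frac12\E F_a\gtrsim f^{p/2}=\rho$. Now \eqref{eq:rad} supplies the missing term.

In Theorem~\ref{thm:1}(c), a Gaussian vector attains every term except $q^p/N$. That term is attained when the eigencoordinates are independent centered exponentials: test against $e_1^{\otimes p}$ and condition on $X_1$.
\end{example}

For odd $n\ge3$, the scale $\rho_n$ is smaller than $\bar\rho_n$ by the factor $(\|\Sigma\|/\|\Sigma\|_\F)^{1/2}$. Theorem~\ref{thm:1} shows that sub-Gaussian and log-concave vectors enjoy this gain. Sub-exponential marginals alone do not suffice.

\begin{example}[Sub-exponential vectors]\label{ex:2}
Let $g\sim\mathcal N(0,I_n)$, and view $X:=gg^\top-I_n$ as a vector in the space of symmetric matrices, of dimension $d=n(n+1)/2$. Its covariance is twice the identity, so $\tr(\Sigma)\asymp n^2$ and $\|\Sigma\|_\F\asymp n$. By hypercontractivity, the hypothesis of Corollary~\ref{cor} holds for every $s$ with $K=s-1$.

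For $k\ge2$, the form $(M_1,\dots,M_k)\mapsto n^{-k/2}\tr(M_1\cdots M_k)$ has Frobenius norm at most one. Its value at $X^{\otimes k}$ is $n^{-k/2}\big((|g|^2-1)^k+(-1)^k(n-1)\big)$. Let $A_l$ be this form if $p_l=k\ge2$, and the functional $M\mapsto M_{11}$ if $p_l=1$. For large $n$, the event $\{|g|^2\ge n/2+1,\ g_1^2\ge2\}$ has probability bounded below. On it, $\ip{A_l}{X^{\otimes p_l}}\gtrsim\bar\rho_{p_l}$ and $|X|\gtrsim n$.

Define $U$ as above, with $j$ attaining the maximum in $\bar\tau_\cP$. Then $\E\|U\|_\F^2\gtrsim\bar\tau_\cP^2$. On the other hand, \eqref{eq:weak} below and H\"older's inequality give $\|\E X^{\otimes p}\|_\cP\lesssim\bar\rho_\cP\lesssim\bar\tau_\cP/n$. Since $U$ is a Gaussian polynomial, \eqref{eq:U} applies, and
\[
\E\|\Delta_N\|_\cP\gtrsim_p\bar\tau_\cP/\sqrt N\qquad\text{for all $N$ and all $n\ge n_0(p)$}.
\]
For block sizes $(3,3)$ this is of order $d^{9/4}/\sqrt N$, whereas $\tau_\cP\asymp d^2$.
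\end{example}

\section{Simple tensors under finite moments}

\subsection{Proofs of Theorem~\ref{thm:2} and Corollary~\ref{cor}}

\begin{proof}[Proof of Theorem~\ref{thm:2}]
If some $\sigma_j=0$, there is nothing to prove. Otherwise rescale so that every $\sigma_j=1$, and put $D:=\max_j\mu_j\ge1$ and $S:=\sum_i(Z_i-\E Z)$. Let $\vartheta:=2\sum_j1/s_j<1$ and $t_j:=\vartheta s_j$, so that $\sum_j1/t_j=1/2$. Choose an integer $L\ge3$ with $\vartheta':=\vartheta(L+1)/(L-2)<1$. We apply Proposition~\ref{prop:sm} with
\[
u:=\log(100(2m+1)),\qquad\beta:=uD^2,\qquad T:=\sqrt{N/\beta},\qquad\kappa:=2.
\]
By \eqref{eq:pert} and H\"older's inequality, $V\le W\lesssim1$. So the first three terms of \eqref{eq:sm} are $\lesssim D\sqrt N$.

Apply Proposition~\ref{prop:dec} to each $Y^{(j)}$ with $h(w)=e^{w/s_j}$. On the resulting events, every $a\in\mathbb B$ has arrays with
\[
\sum_{i=1}^Nb_{ij}^{t_j}=\sum_{k=1}^Ne^{\vartheta w_k}\lesssim\sum_{k=1}^N(N/k)^{\vartheta'}\lesssim N.
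\]
For each $j$, Markov's inequality gives $\sum_iy_{ij}^{t_j}\le e^uND^{t_j}$ with probability at least $1-e^{-u}$. Hence also $\sum_ic_{ij}^{t_j}\lesssim N$. By H\"older's inequality, $\mathcal R_0\lesssim N/T\lesssim D\sqrt N$ and $\mathcal R_j\lesssim ND^2$.

We have used $2m+1$ events, so $\|S\|\lesssim D\sqrt N+\max_i\|Z_i\|$ with probability at least $0.99$. Applying Markov's inequality to the maximum, we get
\[
\PP(\|S\|>M)\le0.02,\qquad M:=C\big(D\sqrt N+\E\max_i\|Z_i\|\big).
\]
The Hoffmann-J\o rgensen inequality \cite[Proposition 6.8]{LT} states that independent symmetric vectors $\xi_i$ in a normed space satisfy $\E\|\sum_i\xi_i\|\le6\,\E\max_i\|\xi_i\|+6t$ whenever $\PP(\|\sum_i\xi_i\|>t)\le1/24$. Apply it with $\xi_i=Z_i-Z_i'$, for independent copies $Z_i'$, and with $t=2M$. This gives $\E\|S\|\le\E\|\sum_i\xi_i\|\lesssim M$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
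Take $Y^{(j)}=X^{\otimes p_j}$ and $s_j=s/p_j$, so that $\sum_j1/s_j=p/s<1/2$. For any matrix $M$, the triangle inequality in $L_{s/2}$ gives $\||MX|\|_{L_s}\le K\tr(M\Sigma M^\top)^{1/2}$. Thus $\mu_j\le K^{p_j}\tr(\Sigma)^{p_j/2}$. It remains to prove that, for $1\le n\le p$,
\begin{equation}\label{eq:weak}
\sup_{\|A\|_\F\le1}\|\ip A{X^{\otimes n}}\|_{L_{s/n}}\le K^n\bar\rho_n.
\end{equation}
For $n=1$ this is the hypothesis. For $n\ge2$, the left-hand side is the supremum of $\|\E\,\varphi(X)X^{\otimes n}\|_\F$ over $\varphi(X)$ in the unit ball of the dual of $L_{s/n}$. With an independent copy $X'$, H\"older's inequality gives
\[
\|\E\,\varphi(X)X^{\otimes n}\|_\F^2=\E\,\varphi(X)\varphi(X')\ip X{X'}^n\le\|\ip X{X'}\|_{L_s}^n.
\]
Conditioning on $X'$ gives $\|\ip X{X'}\|_{L_s}\le K\||\Sigma^{1/2}X'|\|_{L_s}\le K^2\|\Sigma\|_\F$, which proves \eqref{eq:weak}.
\end{proof}

\subsection{Decomposition of sample marginals}

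\begin{proof}[Proof of Proposition~\ref{prop:dec}]
For $J\subset\{1,\dots,N\}$, let $E_J$ be the span of $(U_i)_{i\in J}$, and let $P_J$ be the orthogonal projection onto $E_J$.

\medskip\noindent\textbf{Step 1: Directions spanned by few observations.}
We show that, with probability at least $1-e^{-u}$,
\begin{equation}\label{eq:few}
\#\{i:|\ip b{U_i}|>h(w_k)\}<k\quad\text{whenever }1\le k\le N,\ |J|\le k/L,\ b\in E_J,\ |b|\le1.
\end{equation}
Fix $k$ and put $n:=\lfloor k/L\rfloor$. If $n=0$, then $b=0$ and there is nothing to prove. Otherwise we may enlarge $J$ so that $|J|=n$. Suppose that \eqref{eq:few} fails. Then there are a set $I$ of size $k$ and signs $\varepsilon_i$ with $\ip b{\varepsilon_iU_i}>h(w_k)$ for all $i\in I$.

Let $z$ be the point of least norm in the convex hull of $\{\varepsilon_iP_JU_i:i\in I\}$. Then $|z|\ge\ip bz>h(w_k)$. Minimality gives $\ip z{\varepsilon_iU_i}=\ip z{\varepsilon_iP_JU_i}\ge|z|^2$ for $i\in I$. Hence
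\begin{equation}\label{eq:wit}
|\ip{z/|z|}{U_i}|>h(w_k)\qquad\text{for all }i\in I.
\end{equation}
In a convex representation of $z$, all points of positive weight lie in $\{x\in E_J:\ip zx=|z|^2\}$. This affine space has dimension at most $n-1$. By Carath\'eodory's theorem, $z$ lies in the convex hull of $\{\varepsilon_iP_JU_i:i\in J'\}$ for some $J'\subset I$ with $|J'|\le n$. It is the point of least norm in this smaller hull too.

Now fix $I$, $J$, $J'$ and the signs $(\varepsilon_i)_{i\in J'}$ in advance, and define $z$ as the point of least norm in the smaller hull. It is a measurable function of $(U_i)_{i\in J\cup J'}$. At least $k-2n\ge k(1-2/L)$ indices of $I$ lie outside $J\cup J'$. By independence, the probability that $z\ne0$ and \eqref{eq:wit} holds is at most
\[
\exp\big(-k(1-2/L)w_k\big)=\exp\big(-(1+1/L)k\ell_k-3k-u\big).
\]
The number of choices is at most
\[
\binom Nk\binom Nn3^k\le e^{k\ell_k}\Big(\frac{eNL}k\Big)^{k/L}3^k\le\exp\big((1+1/L)k\ell_k+2k\big).
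\]
Here we used that $x\mapsto(eN/x)^x$ increases on $(0,N]$ and that $3L^{1/L}\le e^2$. So \eqref{eq:few} fails for this $k$ with probability at most $e^{-k-u}$. Summing over $k$ proves the claim.

\medskip\noindent\textbf{Step 2: Greedy approximation.}
Assume \eqref{eq:few} and fix $|a|\le1$. Start from $J_0:=\varnothing$. Given $J_n$, put
\[
d_n:=a-P_{J_n}a,\qquad\eta_n:=\max_{i\le N}\frac{|\ip{d_n}{U_i}|}{|U_i|},
\]
with $0/0:=0$. Let $J_{n+1}:=J_n\cup\{i_n\}$, where $i_n$ attains the maximum. Subtracting from $d_n$ its component along $U_{i_n}$ leaves an element of $a+E_{J_{n+1}}$. Therefore $|d_{n+1}|^2\le|d_n|^2-\eta_n^2$, and so $\sum_{n\ge0}\eta_n^2\le1$.

For each $k$, apply \eqref{eq:few} to $b=P_{J_n}a$ with $n=\lfloor k/L\rfloor$. At least $N-k+1$ indices $i$ then satisfy
\[
|\ip a{U_i}|\le h(w_k)+\eta_{\lfloor k/L\rfloor}|U_i|.
\]
For $k=N,N-1,\dots,1$ in turn, choose such an index that has not yet been chosen. This is possible because only $N-k$ indices have been used. For the chosen index $i$, set $\pi(i):=k$ and $\alpha_i:=\eta_{\lfloor k/L\rfloor}$. Each $\eta_n$ is used at most $L$ times, so $\sum_i\alpha_i^2\le L$.
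\end{proof}

\subsection{Smoothing estimate}

\begin{proof}[Proof of Proposition~\ref{prop:sm}]
Let $\psi(x):=\max\{-T,\min\{x,T\}\}$ and $\xi_{\theta,i}:=\psi(F_{\theta,i})-\E_Y\psi(F_\theta)$. The blocks of $g$ are independent, so $\E_gF_{\theta,i}=F_{a,i}$. Also $|x-\psi(x)|=(|x|-T)_+\le|x|^\kappa/T^{\kappa-1}$. Hence
\begin{equation}\label{eq:split}
\sum_i(F_{a,i}-\E F_a)\le\sum_i\E_g\xi_{\theta,i}+\frac{NW^\kappa}{T^{\kappa-1}}+\sum_i\E_g(|F_{\theta,i}|-T)_+.
\end{equation}

\medskip\noindent\textbf{Step 1: The truncated process.}
For fixed $\theta$, the variable $\xi_{\theta,i}$ is centered and bounded by $2T$. Its variance is at most $\Var_Y(F_\theta)$, because $\psi$ is $1$-Lipschitz. Let $0<\lambda\le1/(2T)$. Since $e^x\le1+x+x^2$ for $|x|\le1$, the function
\[
\Phi(\theta):=\lambda\sum_i\xi_{\theta,i}-N\lambda^2\Var_Y(F_\theta)
\]
satisfies $\E e^{\Phi(\theta)}\le1$ for every $\theta$. Let $\gamma_a$ be the law of $a+\beta^{-1/2}g$. By Fubini's theorem and Markov's inequality, $\int e^\Phi d\gamma_0\le e^u$ with probability at least $1-e^{-u}$. On this event, the variational inequality for relative entropy gives, for every $a\in\mathbb B$,
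\[
\int\Phi\,d\gamma_a\le\mathrm{KL}(\gamma_a\,\|\,\gamma_0)+u\le(m/2+1)\beta.
\]
Taking $\lambda:=\min\{1/(2T),\sqrt{\beta/N}/V\}$ yields $\sum_i\E_g\xi_{\theta,i}\lesssim V\sqrt{N\beta}+T\beta$.

\medskip\noindent\textbf{Step 2: The remainder.}
Fix the sample. We can write $\ip{\theta_j-a_j}{Y_i^{(j)}}=\beta^{-1/2}y_{ij}\zeta_{ij}$, where $\zeta_{i1},\dots,\zeta_{im}$ are independent standard Gaussians for each $i$. With $\Gamma_i:=\prod_j(1+|\zeta_{ij}|)$,
\[
|F_{\theta,i}|\le\Gamma_i\prod_j(c_{ij}+\alpha_{ij}y_{ij})=\Gamma_i\Pi_i+\Gamma_i\sum_{\varnothing\ne J\subset\{1,\dots,m\}}\ \prod_{j\in J}\alpha_{ij}y_{ij}\prod_{l\notin J}c_{il}.
\]
For $x,x'\ge0$ we have $(x+x'-T)_+\le\min\{x,x^\kappa/T^{\kappa-1}\}+x'$. Since $\Gamma_i\ge1$ and $\E_g\Gamma_i^\kappa\lesssim1$, it follows that
\[
\sum_i\E_g(|F_{\theta,i}|-T)_+\lesssim\mathcal R_0+\sum_{J\ne\varnothing}\sum_i\prod_{j\in J}\alpha_{ij}y_{ij}\prod_{l\notin J}c_{il}.
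\]
If $J=\{j\}$, the sum over $i$ is at most $(L\mathcal R_j)^{1/2}$ by Cauchy--Schwarz. If $|J|\ge2$, use $c_{il}\le2y_{il}$ and $\prod_jy_{ij}=\|Z_i\|$, together with $\sum_i\prod_{j\in J}\alpha_{ij}\le L^{|J|/2}$. The sum over $i$ is then at most $2^mL^{m/2}\max_i\|Z_i\|$. Substituting both steps into \eqref{eq:split} proves \eqref{eq:sm}.
\end{proof}

\section{Auxiliary proofs}\label{sec:aux}

\subsection{Moment tensors of log-concave vectors}

We use two results of \cite{BKL}: its Theorem 1.1, and the cumulant estimate stated in its introduction. There is a universal constant $C$ with the following properties. Every log-concave $X$ with covariance $\Sigma$ satisfies
\begin{equation}\label{eq:KLS}
\Var\varphi(X)\le C\|\Sigma\|\,\E|\nabla\varphi(X)|^2
\end{equation}
for all locally Lipschitz $\varphi$ with $\varphi(X)\in L_2$. The cumulant tensors of every isotropic log-concave vector satisfy
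\begin{equation}\label{eq:cum}
\|\kappa_k(a,\cdot,\dots,\cdot)\|_\F^2\le C^{k-1}((k-1)!)^2|a|^2,\qquad k\ge2.
\end{equation}

\begin{lemma}\label{lem:lc}
For $n\ge2$, the supremum of $\|\E X^{\otimes n}\|_\F$ over all centered log-concave $X$ with covariance $\Sigma$ is
\[
\asymp_n\begin{cases}\|\Sigma\|_\F^{n/2},&n\text{ even},\\ \tr(\Sigma^3)^{1/2}\|\Sigma\|_\F^{(n-3)/2},&n\text{ odd}.\end{cases}
\]
In particular, it is $\lesssim_n\rho_n$.
\end{lemma}

\begin{proof}
Restrict to the range of $\Sigma$, and assume that $\Sigma=\operatorname{diag}(\lambda_i)$ with $0<\lambda_i\le\lambda_1=1$. Let $\kappa_k$ be the cumulant tensors of $\Sigma^{-1/2}X$, and $\kappa_k^X$ those of $X$. Since $\kappa_k$ is symmetric, the inequality of arithmetic and geometric means and \eqref{eq:cum} give
\[
\|\kappa_k^X\|_\F^2=\sum_{i_1,\dots,i_k}\lambda_{i_1}\cdots\lambda_{i_k}(\kappa_k)_{i_1\dots i_k}^2\le\sum_i\lambda_i^k\|\kappa_k(e_i,\cdot,\dots,\cdot)\|_\F^2\lesssim\tr(\Sigma^k).
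\]
The tensor $\E X^{\otimes n}$ is a sum of tensor products of cumulants, one product for each partition of $\{1,\dots,n\}$ without singletons. Such a partition has at most $\lfloor n/2\rfloor$ blocks, and each block contributes $\lesssim\|\Sigma\|_\F$, which is at least $1$. If $n$ is odd, some block has size at least three and contributes $\lesssim\tr(\Sigma^3)^{1/2}\le\|\Sigma\|_\F$. This proves the upper bounds.

For the lower bound, take independent centered exponential coordinates. All their cumulants are nonnegative. Hence $\E X^{\otimes n}$ dominates entrywise the tensor $\Sigma^{\otimes n/2}$ if $n$ is even, and $\kappa_3^X\otimes\Sigma^{\otimes(n-3)/2}$ if $n$ is odd. Finally, $\|\kappa_3^X\|_\F=2\tr(\Sigma^3)^{1/2}$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:one}}

\begin{proof}
\textbf{Case $\nu=1$.} The bound on $|X|$ follows by integrating the sub-Gaussian tail estimate $\PP(|X|^2>C(r+t))\le e^{-t}$ of \cite{HKZ}. By van Handel's theorem \cite[Theorem 1.1]{vH}, a universal multiple of the rescaled vector is dominated in convex order by $\mathcal N(0,\Sigma)$. For such vectors, \cite[Theorem 2.3]{CS} gives
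\[
\|\ip A{X^{\otimes n}}\|_{L_w}\lesssim_n\|A\|_\F\sum_{\substack{0\le k\le n\\k\equiv n\ (\mathrm{mod}\ 2)}}f^{(n-k)/2}w^{k/2}\le\|A\|_\F\,\Psi_n(w).
\]

\medskip\noindent\textbf{Case $\nu=2$.} We may assume $w\ge2$. Let $\varphi$ be a polynomial or the Euclidean norm, evaluated at $X$. Apply \eqref{eq:KLS} to $|\varphi|^{w/2}$, use H\"older's inequality, and divide by $\|\varphi\|_{L_w}^{w-2}$. This gives
\[
\|\varphi\|_{L_w}^2\le\|\varphi\|_{L_{w/2}}^2+Cw^2\big\||\nabla\varphi|\big\|_{L_w}^2.
\]
Iterating until the exponent is at most $2$, and using \eqref{eq:KLS} once more, we obtain
\[
\|\varphi\|_{L_w}\le|\E\varphi|+Cw\big\||\nabla\varphi|\big\|_{L_w}.
\]
For $\varphi(x)=|x|$ this is the first assertion.

For the second, use induction on $n$, starting from $\Psi_0=1$. Let $\varphi(x)=\ip A{x^{\otimes n}}$, where we may take $A$ symmetric with $\|A\|_\F\le1$. By the triangle inequality in $L_{w/2}$ and the induction hypothesis,
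\[
\big\||\nabla\varphi|\big\|_{L_w}^2\le n^2\sum_i\|\ip{A(e_i)}{X^{\otimes(n-1)}}\|_{L_w}^2\lesssim\Psi_{n-1}(w^2)^2.
\]
We have $\E\varphi=0$ if $n=1$, and $|\E\varphi|\lesssim\rho_n$ otherwise by Lemma~\ref{lem:lc}. Therefore $\|\varphi\|_{L_w}\lesssim\rho_n+w\Psi_{n-1}(w^2)\le2\Psi_n(w^2)$.
\end{proof}

\end{document}
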